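\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cW}{{\cal W}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact many-qubit decoherence rate of near-critical qubit chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the slowest decoherence rate of an infinite $XY$ chain of qubits
whose transverse components couple to a thermal bath. We use a detailed-balance
master equation without the rotating-wave approximation and keep all many-qubit
correlations, Jordan-Wigner strings included. We prove that its spectral gap is
positive and tends, at weak coupling, to the gap of an explicit one-dimensional
integral operator. This holds at every positive temperature, also at the critical
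field. For independent Ohmic baths, the low-temperature rate has a strict global
maximum at the critical point, where it develops a cusp. We find the slope of the
cusp and, for any bath exponent, the prefactor of the activated tail.
\end{abstract}

\maketitle

Spin chains play two parts in quantum information. They are a source of
entanglement, which is especially rich near a quantum critical point
\cite{Amico}. They are also the testing ground for theories of how an open
many-body system forgets its initial state. The two subjects meet in the question
of how much coherence must be paid for criticality.

Khveshchenko \cite{DVK} posed this question for the $XY$ chain in a fluctuating
transverse field. Using an approximate fermion propagator, and neglecting the
effect of noise on the Jordan-Wigner (JW) strings, he concluded that two-qubit
decoherence tends to grow as the gap $\Delta$ closes. Patan\`e {\it et al.}
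\cite{Patane} derived a self-consistent Born kinetic equation for the same chain
with independent baths of spectral density $\omega^\alpha$. Its numerical
diagonalization gave rates proportional to $T^{1+\alpha}$ at temperatures
$T\gg\Delta$ and to $e^{-\Delta/T}$ at $T\ll\Delta$. They estimated the critical
prefactor by keeping the diagonal of the collision matrix.

Both treatments truncate an interacting problem. The noise couples to fermion
bilinears, so the dissipator is quartic and the equations for two-point functions
do not close. Neither treatment can exclude a slower many-qubit observable, and
there are natural candidates: parity is conserved, so a parity string of any
length relaxes only through its ends.

Rigorous work has used quasi-local master equations with exact detailed balance
\cite{CKG,SA}. The resulting Gibbs samplers of one-dimensional chains are gapped
at all positive temperatures \cite{BC}, and rapid mixing has recently been proved
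\cite{rapid}. These general theorems give bounds, and do not determine the gap or
its critical behavior. Exact values are known when the jump operators are linear
in free fermions \cite{free}, which makes the whole problem quadratic.

In this Letter, we compute the weak-coupling gap of the quartic problem, taking
the thermodynamic limit first. We prove that no observable, on any number of
qubits, relaxes more slowly than the slowest mode of the linearized kinetic
equation. (A classical precedent is the gap of Kac's mean-field gas \cite{Kac}.)
We then use this to make the trade-off proposed in Ref.~\cite{DVK} an exact
statement for independent Ohmic baths.

We consider the infinite chain
\be
H=\sum_r\left[\lambda S^z_r-(1+\gamma)S^x_rS^x_{r+1}
-(1-\gamma)S^y_rS^y_{r+1}\right],
\qquad 0<\gamma\le1,\quad \lambda>\sqrt{1-\gamma^2}.
\ee
This range contains a neighborhood of the critical line $\lambda=1$. The JW
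transformation gives two Majorana operators $\chi_i$ per site, which evolve with a
one-particle Hamiltonian $h$. Its modes $a$ have momenta $k_a$, energies $E_a$ and
spinors $(1,-i\zeta_a)/\sqrt2$, where
\be
E_a=\pm\epsilon_{k_a},\qquad \epsilon_k=|z_k|,\qquad
z_k=\lambda-\cos k+i\gamma\sin k,\qquad \zeta_a=z_{k_a}/E_a .
\ee
The dispersion has positive slope on $(0,\pi)$, and $\Delta=|1-\lambda|$. At
$\lambda=1$ we follow each branch analytically through the crossing at $k=0$, so
that $E_a$, $\zeta_a$ and the velocity $v_a=dE_a/dk_a$ are always smooth. The mode
operators obey $[H,\psi_a]=E_a\psi_a$ and $\psi_a^\dagger=\psi_{\bar a}$, where
$\bar a$ has the opposite momentum and energy. The symbol $\int da$ means
$\int dk/2\pi$ summed over both branches.

As in Ref.~\cite{DVK}, the bath couples to each $S^z_r$ and may be correlated in
space. We write its noise spectrum as $e^{\omega/2T}W(q,\omega)$, with
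$W(-q,-\omega)=W(q,\omega)$, and assume that $W$ is smooth and strictly positive.
Multiplying each Fourier component of $S^z_0$ by $\sqrt W$ gives a Hermitian
operator
\be
A=\frac12\iint da\,db\;Q_{ab}\psi_a\psi_b,\qquad Q_{ab}=-Q_{ba},\qquad
|Q_{ab}|^2=\frac{|\zeta_a-\zeta_b|^2}{4}\,W(k_a+k_b,E_a+E_b).
\label{Q}
\ee
For $\xi=(r,t)$, let $A_\xi$ be $e^{-iHt}Ae^{iHt}$ translated by $r$ sites.
Observables evolve with the generator
\be
{\cal L}O=i[H,O]+\sum_r\int dt\,\frac{e^{-t^2/2\tau^2}}{\sqrt{2\pi}\,\tau}
\left(L_\xi^\dagger OL_\xi-\Sigma_\xi O-O\Sigma_\xi^\dagger\right).
\label{L}
\ee
Here $L_\xi=e^{-H/4T}A_\xi e^{H/4T}$, and $\Sigma_\xi$ is obtained from
$L_\xi^\dagger L_\xi$ by multiplying the component that raises the energy by
$\omega$ by $[1+\tanh(\omega/4T)]/2$. The jumps are quasi-local, so the usual
Lieb-Robinson construction defines the evolution of the infinite chain.

Equation (\ref{L}) is a weak-coupling master equation of the type derived in
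Ref.~\cite{SA}, with the renormalization of $H$ omitted. We take it as the
definition of the dynamics. The coarse-graining time $\tau$ diverges as the
coupling vanishes, while $\tau=0$ gives a Gibbs sampler of the Ding-Li-Lin form
\cite{CKG}. The rates below are proportional to the overall scale of $W$, so weak
coupling amounts to $\tau\to\infty$ at fixed $W$.

Let $\varrho$ be the Gibbs state, and measure observables in the norm
$\|O\|^2={\rm Tr}\,\varrho^{1/2}O^\dagger\varrho^{1/2}O$, understood in the
thermodynamic limit. Then $d\|O\|^2/dt=-2\cE(O)$, where \cite{Dirichlet}
\be
\cE(O)=\int_\xi\|[A_\xi,O]\|^2,\qquad
\int_\xi\equiv\frac12\sum_r\int dt\,p(t),\qquad
\hat p(\omega)=\frac{e^{-\tau^2\omega^2/2}}{\cosh(\omega/4T)} .
\label{form}
\ee
Indeed, on $x=\varrho^{1/4}O\varrho^{1/4}$ the commutator with $A$ acts as
$\partial x=Lx-xL^\dagger$. Averaging $-\partial^\dagger\partial/2$ over times
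with the weight $2T/\cosh2\pi Tt$ reproduces the bracket in Eq.~(\ref{L}). The
many-qubit decoherence rate is the spectral gap
\be
\Gamma_\tau=\inf\left\{\cE(O)/\|O\|^2:\ O\ \hbox{local},\
{\rm Tr}\,\varrho O=0\right\},
\ee
with no restriction on the size of $O$.

We use two theorems of Araki \cite{Araki} on finite-range chains: the Gibbs state
clusters, and imaginary-time evolution takes a local operator to a norm limit of
local operators. By the second, a state $\varrho'$ prepared from $\varrho$ by
operating on finitely many qubits has
$\varrho^{-1/2}\varrho'\varrho^{-1/2}$ bounded. The Schwarz inequality then shows
that its trace distance from equilibrium is at most
${\rm const}\times e^{-\Gamma_\tau t}$. In particular, this bound holds for every
two-qubit reduced density matrix, uniformly in the separation of the qubits.

The kinetic equation supplies a much simpler rate. With
$w_a^2=1/[2\cosh(E_a/2T)]$, it is
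\be
\Gamma_*=\inf_{f_{\bar a}=-f_a}
\frac{\frac12\iint da\,db\,|Q_{ab}|^2w_a^2w_b^2\,|f_a+f_b|^2}
{\int da\,w_a^4|f_a|^2}.
\label{star}
\ee
In terms of $\phi=w^2f$, this is the bottom of the spectrum of the collision
operator
\be
(\cC\phi)_a=\nu_a\phi_a+\int db\,|Q_{ab}|^2\phi_b,\qquad
\nu_a=\nu_{\bar a}=\int db\,|Q_{ab}|^2\frac{w_b^2}{w_a^2},\qquad
\phi_{\bar a}=-\phi_a .
\label{coll}
\ee
Its essential spectrum is the range of $\nu_a>0$, so $\nu_a\ge\Gamma_*$. A zero
mode would have $f_a+f_b=0$ almost everywhere and would vanish, so $\Gamma_*>0$.
Our main result is that, for every $T>0$,
\be
0<\Gamma_\tau\le\Gamma_*\quad(\tau\ge0),\qquad\qquad
\lim_{\tau\to\infty}\Gamma_\tau=\Gamma_* .
\label{main}
\ee

To prove Eq.~(\ref{main}) we represent an observable as a gas of auxiliary
particles. A small number of particles can only bind in pairs, and the pairs are
described by $\cC$. A large cloud of particles decays quickly because it has an
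edge that faces empty space.

Observables that are even under $S^{x,y}\to-S^{x,y}$ are even polynomials in the
$\chi_i$. By Wick's theorem, the map
${:}\psi_{a_1}\cdots\psi_{a_n}{:}\mapsto
w_{a_1}c^\dagger_{a_1}\cdots w_{a_n}c^\dagger_{a_n}|0\rangle$, with normal
ordering relative to $\varrho$, is an isometry into a fermionic Fock space
\cite{AW}. We denote the particle number in this space by $N$. Left multiplication
and graded right multiplication by $\psi_a$ become
\be
w_a\left(c_a^\dagger+e^{-E_a/2T}c_{\bar a}\right)\qquad\hbox{and}\qquad
w_a\left(c_a^\dagger-e^{E_a/2T}c_{\bar a}\right).
\label{LR}
\ee
Their difference is $c_{\bar a}/w_a$, so the Leibniz rule turns $[A,\,\cdot\,]$
into
\be
D=\iint da\,db\;Q_{ab}\frac{w_a}{w_b}
\Big(c_a^\dagger-\sinh\frac{E_a}{2T}\,c_{\bar a}\Big)c_{\bar b}
=\sum_{ij}\big(X_{ij}c_i^\dagger+Y_{ij}c_i\big)c_j .
\label{D}
\ee
The kernels are smooth. Hence $X_{ij}$ and $Y_{ij}$ decay faster than any power of
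the distance from the origin, and $D$ is bounded.

Let $U_\xi$ be $e^{-iht}$ followed by translation by $r$, let $e_i$ be the site
basis, and put $c(u)=\sum_i\bar u_ic_i$. Replacing $c_i$ by $c(U_\xi e_i)$ in $D$
gives $D_\xi$, and $\cE(\Psi)=\int_\xi\|D_\xi\Psi\|^2$ for a Fock vector $\Psi$.
Write $D_\xi=\sum_jB_{\xi j}c_j$. For any $t$, any set of sites $J$ and any vectors
$\Xi_j$, Plancherel's theorem and the summability of $X$ and $Y$ give
\be
\sum_r\|c({\bf 1}_JU_\xi u)\Psi\|^2\le\sup_k|u(k)|^2\av{N(J)},\qquad
\sum_r\Big\|\sum_jB_{\xi j}\Xi_j\Big\|^2\le C\sum_j\|\Xi_j\|^2 .
\label{bessel}
\ee
Here $N(J)$ counts the particles in $J$, and
$\av{\cdot}=\langle\Psi|\cdot|\Psi\rangle$.

In the proof, $C$ and $\kappa$ are positive constants that depend only on
$\lambda,\gamma,T,W$. The symbol $o(1)$ refers to $\tau\to\infty$ with all other
parameters fixed, uniformly in $\Psi$. Spectral projectors are denoted by $\Pi$.
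We need only two properties of the probability density $p$ at large $\tau$:
$\hat p\to0$ uniformly away from $\omega=0$, and $p\ge\kappa/\tau$ on
$[-\tau,\tau]$. The uniform density on $[-\tau,\tau]$ has both.

The first step concerns a bounded number of particles. Split $D=D'+D''$ into the
part that conserves $N$ and the part that lowers it by two. We claim that, on
$N\le n$ and in operator norm,
\be
\int_\xi D_\xi'^\dagger D_\xi''=o(1),\qquad
\int_\xi\big(D_\xi'^\dagger D_\xi'+D_\xi''^\dagger D_\xi''\big)
\ge\Big(\frac{\Gamma_*}2-o(1)\Big)N .
\label{few}
\ee

Call a pair of modes $(a,b)$ resonant if $b$ is reached from $\bar a$ by a momentum
shift smaller than $\delta$ along its branch. Let $\Theta$ project on such pairs.
At fixed $q=k_a+k_b$, the analytic function $E_a+E_b$ can equal a constant $E$ only
along $b=\bar a$. Indeed, $E=0$ gives $\epsilon_k^2=\epsilon_{q-k}^2$, whose first
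harmonic forces $q=0$. If $E\ne0$, then
$E_a=(E^2+\epsilon_k^2-\epsilon_{q-k}^2)/2E$ is a trigonometric polynomial. It does
not vanish at $k=\pi$, so it is even, and $\epsilon_k^2$ is a perfect square as a
polynomial in $\cos k$. This is impossible, because its discriminant
$4\gamma^2(\lambda^2+\gamma^2-1)$ is nonzero. By compactness, the measure of the
non-resonant pairs with given $q$ and $|E_a+E_b-E|\le\omega$ therefore tends to
zero with $\omega$, uniformly in $q$ and $E$.

The first operator in Eq.~(\ref{few}) converts three particles into one. At fixed
total momentum its kernel is a bounded function times
$\hat p(E_1-E_2-E_3-E_4)$. The pair $(3,4)$ is non-resonant outside a set of
measure $O(\delta)$, and $\delta$ is arbitrary. The Hilbert-Schmidt norm thus tends
to zero uniformly in the total momentum, which proves the first claim.

Normal ordering brings the second operator to the form
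$\sum_lG_l+\sum_{l<l'}V_{ll'}$, where $l,l'$ label particles. At each momentum $G$
is a $2\times2$ matrix. Its diagonal entries are $\nu_a/2$, and its off-diagonal
entry is a continuous function times $\hat p(2\epsilon_k)$. That entry tends to
zero uniformly if $\Delta>0$. It also does so if $\Delta=0$: at $k=0$ the
continuous function is proportional to
$\int da\,w_a^2W(k_a,E_a)\,{\rm Re}\,\zeta_a$, which vanishes under
$a\to\bar a$. At fixed total momentum, $V$ has a continuous kernel times
$\hat p(E_a+E_b-E_{a'}-E_{b'})$. The same Hilbert-Schmidt estimate then yields
\be
G=\nu/2+o(1),\qquad V=\Theta V\Theta+o(1).
\label{GV}
\ee

Consider $\Theta(G_1+G_2+V)\Theta$ before the average over $t$. At total momentum
$q$ it is multiplication by $(\nu_a+\nu_b)/2$ plus an integral operator, and it
depends continuously on $q$ in norm. At $q=0$ it acts on the conserved quantities
$O=\frac12\int da\,f_a\,{:}\psi_a\psi_{\bar a}{:}$, for which
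$[O,\psi_a]=f_a\psi_a$. Per unit length, $\cE(O)$ and $\|O\|^2$ are one half of the
numerator and denominator of Eq.~(\ref{star}). The operator at $q=0$ is therefore
$\cC$, whatever $p$ is. Taking wave packets narrow in $q$ proves
$\Gamma_\tau\le\Gamma_*$.

Now fix $\varepsilon>0$ and put $g=(\nu-\Gamma_*)/2+\varepsilon\ge\varepsilon$.
Choose $\delta$ so small that $|g_1-g_2|\le\varepsilon$ on resonant pairs and
$\Theta(G_1+G_2+V)\Theta\ge(\Gamma_*-\varepsilon)\Theta$. The last bound survives
the average over $t$, since $\Theta$ commutes with the free evolution. Extending
$V$ by zero to symmetric wave functions, we get
$\Theta V\Theta\ge-(g_1+g_2-\varepsilon)\Theta\ge-2g_1$. Thus
\be
Z_{ll'}=(2g_l)^{-1/2}(\Theta V\Theta)_{ll'}(2g_l)^{-1/2}\ge-1,\qquad
\sum_{l<l'}(\Theta V\Theta)_{ll'}
=\sum_lg_l^{1/2}\Big(\sum_{l'\ne l}Z_{ll'}\Big)g_l^{1/2}.
\label{Z}
\ee

A particle cannot bind to two partners at once. At fixed total momentum,
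$Z_{12}Z_{13}$ has a kernel bounded by $C/\varepsilon^2$, and each of its two
arguments is confined to a set of measure $O(\delta)$. Hence
$\|Z_{12}Z_{13}\|\le C\delta/\varepsilon^2$. The same bound holds for the negative
parts $Z^-$, which lie between $0$ and $1$. Their sum $Z=\sum_{l'}Z^-_{ll'}$ obeys
$Z^2\le Z+Cn^2\delta/\varepsilon^2$, so $Z\le1+Cn^2\delta/\varepsilon^2$. Inserting
this in Eq.~(\ref{Z}), and letting $\tau\to\infty$, $\delta\to0$ and
$\varepsilon\to0$ in this order, completes the proof of Eq.~(\ref{few}). We will
use its consequence
\be
\int_\xi\|\Pi_{N\le n}D_\xi\Psi\|^2\ge
\frac{\Gamma_*}2\av{N\Pi_{N\le n}}-o(1)\av{N\Pi_{N\le n+2}} .
\label{cut}
\ee

The second step shows that the right edge of a slowly decaying cloud is dilute. Let
$x_1\ge x_2\ge\dots$ be the particle positions, and let $N_s$ count the particles
at sites $r>s$. Fix integers $M\ge1$ and $K\ge4$, and put $\cN=\av{\min(N,M)}$. Let
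$\Pi_{\rm dense}$ project on the configurations with $N\ge M$ and
$N_{x_M-\Lambda}>KM$, where the length $\Lambda\propto\tau$ is chosen below. We
claim that, for large $\tau$,
\be
M\av{\Pi_{\rm dense}}\le\frac CK\,\big[\cE(\Psi)+\cN\big].
\label{edge}
\ee
The tool is the identity $[c(u),D]=c(X^\dagger u)$, with $u$ placed in the empty
region.

We first choose the functions $u$. By Eqs.~(\ref{Q}) and (\ref{D}), $X_{ab}$
vanishes exactly when $\zeta_a=\zeta_{\bar b}$. Let $b_1,b_2$ be the two modes of
momentum $k$; they have opposite values of $\zeta$. One of $\bar b_1,\bar b_2$, say
the first, is a right-mover or a limit of right-movers. The row
$(X_{ab_1},X_{ab_2})$ at $a=\bar b_1$ has only its second entry nonzero, whereas
for a generic right-mover $a$ its first entry is nonzero. So two right-movers give
independent rows, and the same holds for left-movers. By continuity and
compactness, there are $v_0>0$ and, for each sign, finitely many smooth functions
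$u^\pm$ supported in $\pm v_a\ge2v_0$, whose images $y^\pm=X^\dagger u^\pm$ span
$\mathbb C^2$ at every $k$.

Set $\Lambda=\lfloor v_0\tau/16\rfloor$ and $I=(s-2\Lambda,s]$, and take
$t\in[\tau/2,\tau]$. For $i\in I$, use a smooth partition of the modes to write
$e_i=e_i^++e_i^-$, with $\pm v_a\le v_0$ on $e_i^\pm$. Expand $e_i^\pm$ in the
vectors $U_{r,\pm t}\,y^\pm$ by inverting the smooth matrix
$\sum y^\pm(k)y^\pm(k)^\dagger$. The coefficients form a Fourier multiplier of norm
at most $C$. By non-stationary phase, we may keep only
$s-\frac32v_0t\le r\le s+Ct$, at a cost $O(\tau^{-\infty})$. For these $r$, and to
the same accuracy, $U_{r,\pm t}\,u^\pm$ is supported in $I'=(s,s+C\Lambda]$.

Let $F$ project on $\{N_s\le M,\ N(I)\ge2\}$ and $F'$ on
$\{N_s\le M+3,\ N(I)\ge1\}$. An operator $P$ that creates at most one particle and
removes at most three satisfies $FP=FPF'$. The commutator identity therefore gives
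$\|Fc(U_\xi y)\Psi\|\le C\|D_\xi\Psi\|+C\|c(U_\xi u)F'\Psi\|$. We insert the
expansion of $e_i$ in $\sum_{i\in I}\|Fc_i\Psi\|^2$ and use Eq.~(\ref{bessel}),
with the result
\be
\av{N(I)\,\Pi_{N_s\le M,\,N(I)\ge3}}\le
C\sum_\pm\sum_{|r-s|\le C\Lambda}\|D_{r,\pm t}\Psi\|^2+C\av{F'\,[1+N(I')]} .
\ee
Sum over $s$ and average over $t$. The first term on the right gives at most
$C\Lambda\cE(\Psi)$. The second gives at most $C\Lambda\cN$, because it requires
one of the $M+4$ rightmost particles to lie in $I$ and counts only such particles
in $I'$. On the left, a dense configuration contributes at least $(K-1)M$ for each
of the $\Lambda$ values $x_M\le s<x_M+\Lambda$. This proves Eq.~(\ref{edge}).

The third step applies the few-particle bound inside the dilute edge. Put $n=KM$,
and let $\int'_\xi$ refer to the uniform density on $|t|\le\tau/K^2$, so that
$\int'_\xi\|D_\xi\Psi\|^2\le CK^2\cE(\Psi)$. Define $\tilde D_\xi$ by deleting from
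$D_\xi$ the terms that involve a site farther than
$\ell=\lceil2\tau K^{-2}\max|v_a|\rceil$ from $r$. By non-stationary phase, the
deleted coefficients are at most $o(1)(1+|i-r|)^{-3}(1+|j-r|)^{-3}$. Thus
Eq.~(\ref{cut}) holds for $\int'_\xi$ and $\tilde D_\xi$. Moreover,
\be
\sum_r\|\Pi_{N_{r-1}\le n}(D_\xi-\tilde D_\xi)\Psi\|^2\le
o(1)\Big\langle\sum_{r,l}\frac{\Pi_{N_{r-1}\le n+2}}{(1+|x_l-r|)^3}\Big\rangle
\le o(1)\,\cN .
\label{trunc}
\ee
In the last sum, each of the $n+2$ rightmost particles contributes at most $C$. All
the others together contribute at most $C$, since they obey $x_l\le x_{n+3}<r$ and
a site holds at most two of them.

Now take $J=(s,s+\Lambda]$, and let $\partial J$ consist of its sites within
$2\ell$ of either end. Apply Eq.~(\ref{cut}) to vectors with all particles in $J$.
The $\tilde D_\xi$ supported outside $J$ annihilate such vectors. Those that
straddle an end contribute at most $CN(\partial J)$, by Eq.~(\ref{bessel}). What
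remains is an inequality between even operators on the Fock space of $J$, so it
also holds when there are particles outside $J$. Using it with $n-N_{s+\Lambda}$ in
place of $n$, separately for each value of $N_{s+\Lambda}$, we find for every
$\Psi$
\be
\frac{\Gamma_*}2\av{N(J)\Pi_{N_s\le n}}\le
\int'_{\xi:\,r\in J}\|\Pi_{N_s\le n}\tilde D_\xi\Psi\|^2
+\big\langle[CN(\partial J)+o(1)N(J)]\,\Pi_{N_s\le n+2}\big\rangle .
\ee

Sum over $s$ and divide by $\Lambda$. In a configuration that is not dense, each of
the $\min(N,M)$ rightmost particles is counted $\Lambda$ times on the left. On the
right, $\Pi_{N_s\le n}\le\Pi_{N_{r-1}\le n}$ allows us to use Eq.~(\ref{trunc}).
The boundary term is at most $C(\ell/\Lambda)\av{\min(N,n+2)}\le C\cN/K$. Hence
\be
\frac{\Gamma_*}2\big(\cN-M\av{\Pi_{\rm dense}}\big)
\le CK^2\cE(\Psi)+\Big(\frac CK+o(1)\Big)\cN .
\ee
We insert Eq.~(\ref{edge}) and fix $K$ large, independently of $M$. This gives
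\be
\cE(\Psi)\ge\kappa\av{\min(N,M)}\qquad\hbox{for all }\tau\ge\tau_0(M),
\label{apriori}
\ee
with one constant $\kappa$ for all $M$.

The proof of Eq.~(\ref{main}) is now short. Choose $M\ge2\Gamma_*/\kappa$. An even
observable of zero mean has $N\ge2$; split it into the parts with $N\le M$ and
$N>M$. The first has rate at least $\Gamma_*-o(1)$ by Eq.~(\ref{few}), and the
second has rate at least $2\Gamma_*$ by Eq.~(\ref{apriori}). They are coupled only
through $\int_\xi D_\xi'^\dagger D_\xi''$ on $N\le M+2$, which is $o(1)$. Therefore
$\cE(O)\ge[\Gamma_*-o(1)]\|O\|^2$.

Odd observables, such as $S^\pm_r$, carry an infinite JW string. They are
orthogonal to the even ones both in the norm and in $\cE$. Let $O$ be odd and
local, let $O_d$ be its translate by $d$ sites, and let $\Psi$ represent the even
product $OO_d$. This product anticommutes with every $\chi_i$ between the two
factors. By Eq.~(\ref{LR}), this means
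$c^\dagger(we_i)\Psi=-c\big(w\sinh(h/2T)e_i\big)\Psi$. Taking squared norms of the
$(n+1)$-particle components and summing over $i$ gives
$\|\Pi_{N=n}\Psi\|^2\le C(n+2)\|\Psi\|^2/d$ for large $d$. Thus
$\av{\min(N,M)}/\|\Psi\|^2\to M$ as $d\to\infty$. Araki's theorems and the
quasi-locality of $A_\xi$ give $\|OO_d\|^2\to\|O\|^4$ and
$\cE(OO_d)\to2\cE(O)\|O\|^2$. Equation (\ref{apriori}) then yields
$\cE(O)\ge\frac12\kappa M\|O\|^2\ge\Gamma_*\|O\|^2$.

This establishes the limit in Eq.~(\ref{main}), and also a positive gap for any
sufficiently wide uniform density. For every $\tau\ge0$, the density $p$ of
Eq.~(\ref{form}) is continuous and strictly positive, so it dominates a multiple of
such a uniform density. Hence $\Gamma_\tau>0$, and the proof is complete.

The rate $\Gamma_*$ is also attained by the full evolution, Hamiltonian term
included. Build a two-particle wave packet $\Psi$, narrow in $q$, from an
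approximate lowest eigenfunction of $\cC$. It nearly commutes with $H$, so
Eqs.~(\ref{few}) and (\ref{GV}) give $\|({\cal L}+\Gamma_*)\Psi\|=o(1)$. By
Duhamel's formula, $e^{t{\cal L}}\Psi=e^{-\Gamma_*t}\Psi+o(1)$ uniformly in $t$.

We now turn to the dependence on the distance from criticality, for independent
baths of spectral density $\eta\omega^\alpha$ with $\alpha>0$:
\be
W=\eta T^\alpha\,\cW(\omega/T),\qquad
\cW(y)=\frac{y\,(y^2+y_0^2)^{(\alpha-1)/2}}{2\sinh(y/2)} .
\ee
The fixed infrared rounding $y_0>0$ makes $W$ smooth and drops out in the Ohmic
case $\alpha=1$. As $T\to0$ at fixed $m=\Delta/T$, on either side of the
transition,
\be
\Gamma_*=\frac{\eta T^{1+\alpha}}{2\pi\gamma}\,\big[\Phi_\alpha(m)+o(1)\big],
\label{scal}
\ee
and the scaling function obeys
\begin{gather}
\Phi_1(m)=\frac{\pi^2}2-\pi m+o(m)\quad(m\to0),\qquad\qquad
\Phi_1(m)<\Phi_1(0)=\frac{\pi^2}2\quad(m>0),
\label{cusp}\\
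\Phi_\alpha(m)=(2m)^\alpha\sqrt{2\pi/m}\;e^{-m}\,[1+o(1)]\quad(m\to\infty).
\label{tail}
\end{gather}

To obtain Eq.~(\ref{scal}), measure energies in units of $T$ and momenta in units
of $T/\gamma$. On any range $|k|\le k_0$, the rescaled $\nu$ and $|Q|^2$ converge
uniformly to those of Eq.~(\ref{coll}) with
\be
E=\pm\sqrt{k^2+m^2},\qquad\int da\to\sum_\pm\int dk,\qquad
|Q|^2=\frac12\Big(1-\frac{m^2+kk'}{EE'}\Big)\cW(E+E').
\ee
We define $\Phi_\alpha(m)$ as the bottom of the spectrum of this limiting operator.
At large $|E|$, scattering to energies below $|E|/2$ gives
$\nu\gtrsim|E|^{1+\alpha}$, while $\int db\,|Q_{ab}|^2\lesssim|E|$, uniformly in
small $T$. By the Schur test, the block $|k|>k_0$ is thus
$\gtrsim k_0^{1+\alpha}$. Its coupling to the block $|k|\le k_0$ is bounded
independently of $k_0$ as $T\to0$. Removing it shifts the bottom of the spectrum by
$O(k_0^{-1-\alpha})$, and Eq.~(\ref{scal}) follows.

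For the Ohmic bath, restrict to $E>0$ and separate functions even and odd in $k$,
so that $k,k'>0$. Put $W_\pm=\cW(E\pm E')$ and $\mu=m^2/EE'$. The integral kernels
in the two sectors are
\be
\hbox{even:}\ \ -(W_--W_+)-\mu(W_-+W_+),\qquad\qquad
\hbox{odd:}\ \ \frac{kk'}{EE'}(W_--W_+).
\label{sectors}
\ee
The diagonal term is $\nu=\int_0^\infty dk'\,[\sigma+\mu(W_--W_+)w'^2/w^2]$. Here,
with $\beta(y)=y/(e^y-1)$,
\be
\sigma(E,E')=(W_-+W_+)\frac{w'^2}{w^2}
=\max(E-E',0)+\beta(|E-E'|)+\beta(E+E')+\frac{2E'}{e^{E'}+1},
\label{sigma}
\ee
so that $\int_0^\infty\sigma\,dE'=(\pi^2+E^2)/2$.

At $m=0$ the problem yields to the Fourier method of Fermi-liquid transport theory
\cite{BS}. Extend $\phi$ to an odd function of $E$ and use
$\int dy\,\cW(y)e^{iyu/\pi}=\pi^2/\cosh^2u$. The two sectors become
\be
\frac{\pi^2}2\Big(1-\partial_u^2\mp\frac2{\cosh^2u}\Big),
\ee
acting on odd functions of $u$. On these functions $-\partial_u^2-2/\cosh^2u$ is
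nonnegative, because $\tanh u$ is a positive zero-energy solution on $u>0$. The
bottom of the spectrum is thus the continuum edge $\pi^2/2$. This shows that the
diagonal approximation of Ref.~\cite{Patane} is exact at the Ohmic critical point.

That approximation misses the cusp. For small $m$, use $E-k\le m^2/E$ and
$|\cW'|\le\cW/2$, which implies $|\partial_{E'}\sigma|\le\sigma$ and
$W_--W_+\le EW_-$. They show that $\nu$ changes only by a uniform relative amount
$O(m^2\ln m^{-1})$. They also show that the kernel $W_--W_+$ changes by
$O(m^{3/2})$ in Hilbert-Schmidt norm. The odd kernel in Eq.~(\ref{sectors}) is
positive semidefinite, because $\cW$ has a positive Fourier transform. The only
term of order $m$ is therefore $\mu(W_-+W_+)$. Since $\cW\le1$, its norm is at most
$2\int_0^\infty m^2dk/E^2=\pi m$, so $\Phi_1(m)\ge\pi^2/2-\pi m-o(m)$. The trial
function $\phi=1/E$ on $k<m^{2/3}$ attains this value up to $o(m)$, since on its
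support $\nu=\pi^2/2+o(m)$ and $W_\pm\to1$.

For the global inequality in Eq.~(\ref{cusp}), take $f=1/E$ in Eq.~(\ref{star}).
The numerator contains $\sum_\pm W_\pm(1\mp\mu)(E\pm E')^2/(EE')^2$, and
\be
(1\mp\mu)(E\pm E')^2=k^2+k'^2\pm\big[2EE'-\mu(E^2+E'^2)\big].
\ee
The square bracket is nonnegative and $W_+\le W_-$, so dropping it gives an upper
bound. We then use the symmetry in $k,k'$, the bound $k'^2dk'/E'^2\le dE'$, and
Eq.~(\ref{sigma}). With $x=E-m$, and an overline for the average with weight
$w^4dk/E^2$, this gives
\be
\Phi_1(m)\le\overline{\int_m^\infty\sigma\,dE'}\le
\frac{\pi^2}2+\frac{\overline{x^2}}2-\overline{\int_x^{x+2m}\beta(y)\,dy}.
\label{trial}
\ee

The density of $x$ is $x^{-1/2}e^{-x}$ times a multiple of
$(1+e^{-E})^{-2}E^{-1}(E+m)^{-1/2}$, which decreases because $e^E+1>2E$. Hence
$\overline x\le1/2$ and $\overline{x^2}\le3/4$. Since
$\beta(y)\ge\max(0,1-y/2)$, the last average in Eq.~(\ref{trial}) is at least
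$\frac76\min(m,\frac13)$. For $m\ge1/3$ this suffices, as $7/18>3/8$. For $m<1/3$,
the bound $x^2\le Ek$ gives $\int x^2w^4dk/E^2\le\int_0^\infty w^4dE=1/2$. The
region $E\le1$ gives
$\int w^4dk/E^2\ge(\arccos m)/[4m\cosh^2(1/2)]>0.24/m$. Thus
$\overline{x^2}/2<1.05\,m<7m/6$, which completes the proof of Eq.~(\ref{cusp}).

Finally, let $m\to\infty$ at any $\alpha$. On the modes $E>0$, split $\cC$ into its
scattering and pair parts, both nonnegative. Scattering annihilates the normalized
function $\phi_0\propto w^2$ and has a gap above it, uniformly in large $m$. Indeed,
for $E'\le m+1$ and any $E$, the scattering weight $|Q|^2w^2w'^2$ is
$\gtrsim w^4$. The scattering form therefore dominates a multiple of
$\min_{f_0}\int w^4|f-f_0|^2dk$. The pair part acts on $\phi_0$ as multiplication
by $2\int dk'\,|Q|^2w'^2/w^2$, so $\|\cC\phi_0\|$ is at most a power of $m$ times
$e^{-m}$. It follows that $\Phi_\alpha=\langle\phi_0,\cC\phi_0\rangle$, up to a
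power of $m$ times $e^{-2m}$. In this expectation the momenta are asymptotically
Gaussian with variance $m$. The coherence factor $(k-k')^2/4m^2$ averages to
$1/2m$, and
$\Phi_\alpha\simeq2(2m)^\alpha(2m)^{-1}\sqrt{2\pi m}\,e^{-m}$, which is
Eq.~(\ref{tail}).

In summary, the many-qubit decoherence rate of the infinite $XY$ chain is given at
weak coupling by Eq.~(\ref{star}), for any smooth positive bath spectrum and any
positive temperature. For independent Ohmic baths at low temperature it is largest
exactly at the critical point, near which it equals
$(\pi\eta T^2/4\gamma)(1-2\Delta/\pi T)$. These statements concern the master
equation (\ref{L}), with the limits taken in the order of infinite length, weak
coupling and low temperature. We have not estimated how large $\tau$ must be. The
sharp-edged acoustic spectrum of Ref.~\cite{DVK} is covered by Eq.~(\ref{main})
only after broadening.

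For the design of a qubit register, the results put a number on the trade-off. The
ground-state entanglement across a cut grows as $\frac1{12}\ln(1/\Delta)$
\cite{CC}, so it peaks at the same field as the Ohmic decoherence rate. By
Eq.~(\ref{tail}), however, lowering that rate by a large factor $R$ requires only
$\Delta\simeq T\ln R$. Compared with operating at $\Delta\sim T$, this costs about
$\frac1{12}\ln\ln R$ of ground-state entanglement.

\end{document}
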